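\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\ve}{\varepsilon}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\miss}{\mathsf{miss}}
\newcommand{\far}{\mathsf{far}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\prob}{\textsf{MinNormClus}}

\title{Minimum-Norm Clustering Is Harder than $k$-Center:\\ The Threshold Is Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{minimum-norm $k$-clustering} problem of Chakrabarty and Swamy (STOC 2019), we open $k$ points of a metric space as centers so as to minimize a monotone, symmetric norm of the vector of distances to the centers. The known lower bound on its approximability is the factor $2$ inherited from $k$-center. For load balancing, arbitrary symmetric norms can be approximated essentially as well as the $\ell_\infty$ norm, so one might expect $2$ to be the right answer for clustering.

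We show that it is not. Minimum-norm $k$-clustering is NP-hard to approximate within $3-\ve$, even though every point may be a center, and even when the norm is the maximum of two scaled top-$\ell$ norms. The bound is optimal: factor $3+\ve$ is achievable in quasi-polynomial time, and in polynomial time with polylogarithmically many extra centers, which the hardness result tolerates. The same reduction shows that \emph{ordered $k$-median} is NP-hard to approximate within $12/5-\ve$.
\end{abstract}

\section{Introduction}

An instance of \emph{minimum-norm $k$-clustering} (\prob) consists of a metric $d$ on a set $C$ of $n$ points, an integer $k$, and a norm $f$ on $\mathbb R^C$. The norm is \emph{monotone} ($f(x)\le f(x')$ whenever $0\le x\le x'$) and \emph{symmetric} (invariant under permutations of the coordinates). A set $S\subseteq C$ of centers has the cost vector $\cost_S=(d(j,S))_{j\in C}$. We want a set of at most $k$ centers minimizing $f(\cost_S)$.

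The basic examples are the norms $\Top_\ell(x)$, which add up the $\ell$ largest values $|x_j|$. Taking $\ell=1$ gives $k$-center, and taking $\ell=n$ gives $k$-median. Nonnegative combinations of $\Top_\ell$ norms are called \emph{ordered norms}, and give the ordered $k$-median problem.

Chakrabarty and Swamy~\cite{CS19a} introduced \prob{} and obtained a $(408+\ve)$-approximation. To our knowledge, the best previous lower bound is the factor $2$ for $k$-center~\cite{HN79}. Our main result raises it to the optimal value.

\begin{theorem}\label{thm:hard}
For every $\ve>0$, it is NP-hard to approximate \prob{} within a factor of $3-\ve$. This holds for norms of the form $\max\{a_1\Top_{\ell_1},\,a_2\Top_{\ell_2}\}$. It remains true if the algorithm may open $(1+\gamma)k$ centers, for some $\gamma=\gamma(\ve)>0$, on instances with $k=n^{\Omega(1)}$.
\end{theorem}

To show that $3$ cannot be replaced by a larger constant, we prove the following companion result. It also covers the \emph{supplier} version, where centers must come from a given set $F$ and $n=|C\cup F|$.

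\begin{theorem}\label{thm:alg}
Given a value oracle for $f$, one can deterministically compute a solution of norm at most $3+\ve$ times the optimum for $k$ centers,
(a) using $k+O(\ve^{-4}\log^4 n)$ centers, in time $n^{O(1/\ve)}$; or
(b) using at most $k$ centers, in time $n^{O(\ve^{-6}\log^5 n)}$.
\end{theorem}

Thus, unless NP has quasi-polynomial-time algorithms, the best ratio achievable for \prob{} in quasi-polynomial time is $3$. If polylogarithmically many extra centers are allowed, then $3$ is the polynomial-time threshold, assuming only $\mathrm P\neq\mathrm{NP}$. We do not obtain $3+\ve$ in polynomial time with exactly $k$ centers. Section~\ref{sec:ext} gives consequences for ordered norms and for multi-norm clustering.

\paragraph{Motivation and perspective.}
A central question in minimum-norm optimization is whether an arbitrary symmetric norm is harder to optimize than the maximum. For load balancing on unrelated machines, the ratio for general norms went from $38+\ve$~\cite{CS19a} to $4+\ve$~\cite{CS19b}, and then to $2+\ve$~\cite{IS21}. This essentially matches the classical guarantee for makespan~\cite{LST90}. The authors of~\cite{CS19b} point out that they have no counterpart of their approach for $k$-clustering. Theorem~\ref{thm:hard} shows that the end result has no counterpart either: $k$-center has a $2$-approximation~\cite{HS86}, and \prob{} does not unless $\mathrm P=\mathrm{NP}$.

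In the supplier version, hardness $3-\ve$ is classical and already holds for the maximum~\cite{HS86}. That proof depends on forbidding centers at the clients. In \prob{}, as defined in~\cite{CS19a}, nothing is forbidden. So the norm must make the unwanted centers unattractive, although a symmetric norm cannot tell one point from another.

\paragraph{Our techniques.}
Consider the incidence graph of a hypergraph. A vertex cover serves every edge node at distance $1$, while an uncovered edge node is at distance at least $3$ from the chosen vertices. Once edge nodes may be opened, this gap shrinks to $2$, because a maximal matching serves all edge nodes at distance $2$. It does not help to put many points at each vertex. Most vertices lie outside the cover, so these points are expensive in the intended solution too.

We start instead from the near-optimal hardness of hypergraph vertex cover~\cite{DGKR05}. There, a maximal matching cuts the vertices into \emph{blocks} such that any small cover has exactly one vertex in almost every block. A heavy node next to each block is then cheap in the intended solution, wherever the cover lies. It becomes three times as expensive if it is served by an edge node.

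This creates a new cheap solution, which opens every block node. We rule it out by placing a few vertices of each block in a second covering problem, at half the distance scale. That problem needs extra centers. To pay for them, a solution must either leave an edge of the first problem uncovered, or replace most block nodes by edge nodes. One $\Top_\ell$ norm watches each of the two scales.

For Theorem~\ref{thm:alg}, we guess how many points lie beyond each of logarithmically many radii. We round the resulting LP using the moves of the iterative rounding of Byrka et al.~\cite{BGH26}, which we damp and choose by a potential function. The extra centers are removed by a dichotomy. Either many pairs of optimal centers can be merged, or the optimal centers lie in disjoint regions that we can find.

\paragraph{Other related work.}
Constant factors for ordered $k$-median were obtained in~\cite{BSS18,CS18}, and the factor $5+\ve$ in~\cite{CS19a}. Pulyassary and Swamy~\cite{PS26} give an adaptive-sampling algorithm for \prob{} with $O(k)$ centers, and report $408+\ve$ as the only earlier polynomial-time guarantee. Dai, Li and Peng~\cite{DLP25} achieve $3+\ve$ in time that is fixed-parameter tractable in $k$, even with capacities.

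Removing extra centers by enumeration is an idea of Li and Svensson~\cite{LS16}. Our density radii resemble those of Mettu and Plaxton~\cite{MP03}, and our greedy search resembles that of Charikar et al.~\cite{CKMN01}.

\section{A block-structured vertex-cover problem}\label{sec:blocks}

A set of vertices of a hypergraph is \emph{independent} if it contains no edge. We use the following result in its gap form, with vertex weights removed by duplication.

\begin{theorem}[Dinur, Guruswami, Khot and Regev~\cite{DGKR05}]\label{thm:dgkr}
For every $s\ge3$ and $\xi>0$, it is NP-hard to distinguish $s$-uniform hypergraphs $(V,E)$ that have a vertex cover of size at most $(\frac1{s-1}+\xi)|V|$ from those in which every independent set has size less than $\xi|V|$.
\end{theorem}

A \emph{blocked hypergraph} is an $s$-uniform hypergraph whose vertices are partitioned into $q$ \emph{blocks}, where each block is an edge and $s$ divides $q$. Each block is split into a \emph{tail} of $11$ vertices and a \emph{head} of $s-11$ vertices.

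\begin{lemma}\label{lem:blocked}
For every $s\ge20$, it is NP-hard to distinguish the following two cases for a blocked hypergraph.
\begin{itemize}
\item[] \textsc{Yes}: There is a vertex cover $X$ with $|X|\le(1+2/s)q$ that meets the heads of all but at most $11q/s$ blocks.
\item[] \textsc{No}: Every independent set has size at most $q$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:dgkr} with $\xi=1/(10s^2)$. Compute a maximal family of disjoint edges, and let $m$ be its size. The vertices outside these edges form an independent set. If there are at least $\xi|V|$ of them, we can answer \textsc{Yes} at once.

Otherwise $|V|\le sm/(1-\xi)$. Pass to the subhypergraph induced on the $m$ edges, and call these edges blocks. In the first case of Theorem~\ref{thm:dgkr}, this subhypergraph has a cover $X_0$ of size at most
\[
\Bigl(\frac1{s-1}+\xi\Bigr)\frac{sm}{1-\xi}\le\Bigl(1+\frac2s\Bigr)m .
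\]
In the second case, its independent sets have size at most $\xi|V|\le m$.

Number the vertices of each block by $\mathbb Z_s$, and take $s$ disjoint copies of the subhypergraph, so that $q=sm$. In copy $i$, the tail of each block consists of positions $i,\dots,i+10$. The second case now gives \textsc{No}.

In the first case, let $X$ be the union of the copies of $X_0$. Each original block is an edge, so it contains a vertex of $X_0$. That vertex lies in the tail in exactly $11$ of the $s$ copies. Hence $X$ misses at most $11m=11q/s$ heads.
\end{proof}

\section{The reduction}\label{sec:red}

Fix a blocked hypergraph. A \emph{head edge} is an edge consisting only of head vertices, and a \emph{tail edge} is one consisting only of tail vertices. We build a graph whose nodes are the vertices of the hypergraph, together with the following.
\begin{itemize}
\item For each head edge $e$, a node $h_e$, joined to each vertex of $e$ by a link of length $2$.
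\item For each tail edge $e$, a node $g_e$, joined to each vertex of $e$ by a link of length $1$.
\item For each block $B$, a node $u_B$, joined to each head vertex of $B$ by a link of length $1$, and to each tail vertex of $B$ by a link of length $2$.
\end{itemize}
Let $d$ be the shortest-path distance, truncated at $6$. Let $W$ be the number of nodes, and set
\[
\ell_1=sW,\qquad M=\ell_1^2,\qquad \ell_2=qM,\qquad k=(1+2/s)q .
\]
We place one point at each vertex, $\ell_1$ points at each $h_e$, $2M$ points at each $u_B$, and $\ell_2$ points at each $g_e$.\footnote{If distinct points must be at positive distance, add a small $\zeta>0$ to all distances between distinct points. This raises $f_1$ and $f_2$ by at most $\zeta$.} The norm is $f=\max\{f_1,f_2\}$, where
\[
f_1=\frac{\Top_{\ell_1}}{2\ell_1},\qquad f_2=\frac{\Top_{\ell_2}}{\ell_2}.
\]
For constant $s$, the number of points is polynomial in $q$. We identify each center with the node at which it lies.

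\begin{lemma}\label{lem:yes}
In the \textsc{Yes} case, $f_1(\cost_X)$ and $f_2(\cost_X)$ are both at most $1+25/s$.
\end{lemma}

\begin{proof}
Since $X$ is a cover, every $h_e$ is at distance $2$ from $X$ and every $g_e$ is at distance $1$. The cover meets every block. So every $u_B$ is within distance $2$ of $X$, and every vertex is within distance $4$. All but $11q/s$ of the nodes $u_B$ are at distance $1$.

For $x\ge0$ and any $t\ge0$, we have $\Top_\ell(x)\le\ell t+\sum_j(x_j-t)^+$. With $t=2$, only the points at vertices contribute to the sum. Hence
\[
\Top_{\ell_1}(\cost_X)\le2\ell_1+2W=2\ell_1(1+1/s).
\]
Now take $t=1$. There are at most $W\ell_1=M/s\le\ell_2/s$ points at vertices and at nodes $h_e$, and each contributes at most $3$. The block nodes contribute at most $2M\cdot11q/s=22\ell_2/s$ in total. Hence $\Top_{\ell_2}(\cost_X)\le\ell_2(1+25/s)$.
\end{proof}

For the \textsc{No} case, we first list the centers that can serve each kind of node. The \emph{nodes of block $B$} are $u_B$ and the vertices of $B$.

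\begin{claim}\label{clm:near}
\begin{enumerate}
\item[(i)] A node at distance less than $3$ from $u_B$ is a node of block $B$.
\item[(ii)] A node at distance less than $3$ from $g_e$ is a vertex of $e$, or a node $g_{e'}$ with $e'\cap e\ne\emptyset$.
\item[(iii)] A node at distance less than $6$ from $h_e$ is a node of a block meeting $e$, or a node $h_{e'}$ with $e'\cap e\neq\emptyset$.
\end{enumerate}
\end{claim}

\begin{proof}
A path from $u_B$ leaves the nodes of $B$ either through a head vertex, after length at least $1+2$, or through a tail vertex, after length at least $2+1$. This proves (i).

A path from $g_e$ reaches a vertex of $e$ after length $1$. It then reaches a node $g_{e'}$ after length $2$, or a block node after length $3$. Any further link brings the length to at least $3$. This proves (ii).

A path from $h_e$ reaches a vertex of $e$ after length $2$. If it continues to a node $h_{e'}$, it has length $4$, and the next link brings it to $6$. Otherwise it continues to some $u_B$, where $B$ meets $e$, and has length $3$. By (i), it has length at least $6$ once it leaves the nodes of $B$. This proves (iii).
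\end{proof}

\begin{lemma}\label{lem:no}
In the \textsc{No} case, every set $S$ of at most $(1+3/s)q$ centers has $f_1(\cost_S)\ge3$ or $f_2(\cost_S)\ge3$.
\end{lemma}

\begin{proof}
Suppose both values are below $3$. By the choice of multiplicities, $d(h_e,S)<6$ for every head edge $e$, and $d(g_e,S)<3$ for every tail edge $e$. Moreover, fewer than $q/2$ block nodes are at distance $3$ or more from $S$.

Let $S$ contain $H$ nodes of the form $h_e$, $G$ nodes of the form $g_e$, and $A$ nodes of blocks. Let $Z$ be the set of blocks that have no node in $S$, and let $z=|Z|$. Then $A\ge q-z$, and Claim~\ref{clm:near}(i) gives $z<q/2$.

Take the head vertices of the blocks in $Z$, and delete those lying in an edge $e'$ with $h_{e'}\in S$. If the remaining set contained an edge $e$, then Claim~\ref{clm:near}(iii) would give $d(h_e,S)\ge6$. So the remaining set is independent, and
\begin{equation}\label{eq:head}
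(s-11)z-sH\le q .
\end{equation}

Next take all tail vertices, and delete those in $S$ and those lying in an edge $e'$ with $g_{e'}\in S$. By Claim~\ref{clm:near}(ii), the remaining set is again independent. Hence
\begin{equation}\label{eq:tail}
11q-A-sG\le q .
\end{equation}

Combining \eqref{eq:head}, \eqref{eq:tail} and $A\ge q-z$, we obtain
\[
|S|\ge A+H+G\ge\Bigl(1-\frac1s\Bigr)(q-z)+\frac{(s-11)z+9q}{s}
= q+\frac{8q-10z}{s}.
\]
Since $z<q/2$, this exceeds $(1+3/s)q$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Choose $s>\max\{20,75/\ve\}$ and $\gamma=1/(2s)$, so that $(1+\gamma)k\le(1+3/s)q$. In the \textsc{Yes} case, some set of at most $k$ centers has norm at most $1+25/s$. In the \textsc{No} case, every set of at most $(1+\gamma)k$ centers has norm at least $3$. The ratio of these values exceeds $3-\ve$, so the theorem follows from Lemma~\ref{lem:blocked}. Finally, $k\ge q=n^{\Omega(1)}$.
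\end{proof}

\section{A matching algorithm}\label{sec:alg}

We work in the supplier version, and call the elements of $F$ \emph{facilities}. We may assume $1/n\le\ve\le1/10$, since for smaller $\ve$ exhaustive search is fast enough. We reduce to a covering problem with several budgets.

A \emph{demand} $b$ has a point $j_b\in C$, a radius $r_b\ge0$, and a weight vector $w_b\in[0,2]^L$. Let $F_b=\{i\in F:d(i,j_b)\le r_b\}$. A facility $x$ \emph{hits} $b$ if $x\in F_b$, and \emph{reaches} $b$ if $d(x,j_b)\le3r_b$. For $S\subseteq F$, let $\miss(S)$ be the sum of $w_b$ over the demands that no member of $S$ hits. Let $\far(S)$ be the same sum over the demands that no member reaches.

Vector inequalities are coordinatewise, and $y(U)=\sum_{i\in U}y_i$. Let $N$ be an upper bound on $|F|$, $L$, $1/\ve$ and the number of demands. The next two lemmas are proved in the appendix.

\begin{lemma}\label{lem:round}
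There is an integer $c=O(L\ve^{-3}\log^3N)$, with $c\ge L$, for which the following holds. Given $\beta\in[1,2]$ and $y\in[0,1]^F$ satisfying
\begin{equation}\label{eq:lp}
\sum_b w_b\,\bigl(1-y(F_b)\bigr)^+\le\beta\one,
\end{equation}
one can find in polynomial time a set $S$ with $|S|\le y(F)+c$ and $\far(S)\le(\beta+4\ve)\one$.
\end{lemma}

\begin{lemma}\label{lem:exact}
If some set $O$ of at most $k$ facilities has $\miss(O)\le\one$, then one can find in time $N^{O(Lc/\ve)}$ a set $S$ with $|S|\le k$ and $\far(S)\le(1+5\ve)\one$.
\end{lemma}

We also use the standard majorization principle (see~\cite{HLP,CS19a}). If $x,x'\ge0$ and $\Top_\ell(x)\le\alpha\Top_\ell(x')$ for all $\ell$, then $f(x)\le\alpha f(x')$ for every monotone, symmetric norm $f$.

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Fix any nonempty set $O$ of at most $k$ facilities. For a set $S$, let $n_S(t)=|\{j\in C:d(j,S)>t\}|$. Guess $\Delta=\max_j d(j,O)$. Put $L=1+\lceil\log_{1+\ve}(n/\ve)\rceil$, and $t_a=\Delta(1+\ve)^{1-a}$ for $a\in[L]$.

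Next guess numbers $\nu_a$, each zero or a power of $1+\ve$, such that $n_O(t_a)\le\nu_a\le(1+\ve)n_O(t_a)$. They can be taken to form a nondecreasing sequence of length $O(\ve^{-1}\log n)$ over $O(\ve^{-1}\log n)$ values. So there are $n^{O(1/\ve)}$ guesses.

For each $j\in C$ and $a\in[L]$, create a demand at $j$ with radius $t_a$. Its only nonzero weight is in coordinate $a$. That weight is $1/\nu_a$ if $\nu_a>0$, and $2$ if $\nu_a=0$. Then $\miss(O)\le\one$, and we can take $N=n^{O(1)}$.

For part (a), use linear programming to find $y$ with $y(F)\le k$ that satisfies \eqref{eq:lp} with $\beta=1$, and apply Lemma~\ref{lem:round}. For part (b), apply Lemma~\ref{lem:exact}. In both cases $\far(S)\le(1+5\ve)\one<2\cdot\one$. Hence $n_S(3t_a)\le\mu\, n_O(t_a)$ for every $a$, where $\mu=(1+\ve)(1+5\ve)$. In particular, $n_S(3t_1)=0$. It follows that
\[
n_S(t)\le\mu\,n_O\Bigl(\frac{t}{3(1+\ve)}\Bigr)\qquad\text{for all }t\ge3t_L .
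\]
Now $\Top_\ell(\cost_S)=\int_0^\infty\min\{\ell,n_S(t)\}\,dt$, and $\ell t_L\le\ve\Delta\le\ve\Top_\ell(\cost_O)$. Therefore
\[
\Top_\ell(\cost_S)\le\bigl(3\ve+3(1+\ve)\mu\bigr)\Top_\ell(\cost_O)\le(3+28\ve)\Top_\ell(\cost_O)
\]
for every $\ell$. Take $O$ to be optimal, return the best solution over all guesses, and rescale $\ve$.
\end{proof}

\section{Extensions: ordered norms and multi-norm clustering}\label{sec:ext}

\subsection{Ordered norms}

The instance of Section~\ref{sec:red} also separates ordered $k$-median from $k$-center.

\begin{theorem}
For every $\ve>0$, it is NP-hard to approximate ordered $k$-median within $12/5-\ve$, even when every point may be a center.
\end{theorem}

\begin{proof}
Use the ordered norm $\frac25f_1+\frac35f_2$. By Lemma~\ref{lem:yes}, the optimum is at most $1+25/s$ in the \textsc{Yes} case. Consider the \textsc{No} case and any set $S$ of at most $k\le2q$ centers.

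If $f_1(\cost_S)<3/2$, then for every head edge $e$, the set $S$ contains $h_e$ or a vertex of $e$. Replacing each $h_e\in S$ by a vertex of $e$ gives at most $2q$ vertices that meet all head edges. The other head vertices form an independent set of size at least $(s-13)q>q$, which is impossible.

Similarly, if $f_2(\cost_S)<2$, then $S$ contains $g_e$ or a vertex of $e$ for every tail edge $e$. This leaves an independent set of at least $9q$ tail vertices, which is also impossible.

So $f_1(\cost_S)\ge3/2$ and $f_2(\cost_S)\ge2$. By Lemma~\ref{lem:no}, one of them is at least $3$. The norm is therefore at least
\[
\min\Bigl\{\tfrac25\cdot3+\tfrac35\cdot2,\ \ \tfrac25\cdot\tfrac32+\tfrac35\cdot3\Bigr\}=\tfrac{12}5 .
\]
Taking $s$ large completes the proof.
\end{proof}

We do not know the exact threshold for ordered norms.

\subsection{Multi-norm clustering}

Here we are given several monotone, symmetric norms, each with a budget, and we want $k$ centers that respect all the budgets. This is the clustering analogue of the multi-norm load-balancing problem of~\cite{CS19b}.

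\begin{theorem}
Given a feasible instance and a constant $\ve>0$, it is NP-hard to find $k$ centers that meet all budgets within a factor of $3-\ve$, even for two $\Top_\ell$ norms. For any number of norms, factor $3+\ve$ is achievable in quasi-polynomial time.
\end{theorem}

\begin{proof}
For hardness, give both $f_1$ and $f_2$ the budget $1+25/s$, and apply Lemmas~\ref{lem:yes} and~\ref{lem:no}. For the algorithm, the candidate solutions in the proof of Theorem~\ref{thm:alg} do not depend on the norm. If $O$ is feasible, one candidate is within $3+\ve$ of $O$ in every norm, and we test each candidate against the budgets.
\end{proof}

\appendix
\section{Proofs from Section~\ref{sec:alg}}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Set
\[
\kappa=\frac{\ve}{24\ln N},\qquad\lambda=\frac{30\ln N}{\ve},\qquad\tau=\frac{\kappa}{2\lambda},\qquad\Lambda=\frac1{\kappa\tau},\qquad c=\lceil(3\Lambda+1)L\rceil+2,
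\]
and let $\psi(\delta)=\delta^{1-\kappa}$. We maintain the vector $y$, a set $S$ (initially empty), and a step counter $t$ (initially $0$). A demand is \emph{active} if $S$ does not reach it. Write $m_b=y(F_b)$ and $\delta_b=(1-m_b)^+$. With all sums over $b$ restricted to active demands, define
\[
\Phi_a=\sum_bw_{b,a}\psi(\delta_b),\qquad
G_a(x)=\sum_{b:\,x\in F_b}w_{b,a}\psi(\delta_b),\qquad
\Gamma_a=\sum_xy_xG_a(x)=\sum_bw_{b,a}m_b\psi(\delta_b).
\]
Our potential is
\[
\Psi=t+y(F)+\sum_{a=1}^L\Bigl(\Lambda\Phi_a+e^{\lambda(\Phi_a-\beta-2\ve)}\Bigr).
\]

If $\delta\ge N^{-6}$, then $\psi(\delta)\le e^{\ve/4}\delta\le(1+\ve/2)\delta$. Otherwise $\psi(\delta)\le N^{-3}$. So initially $\Phi_a\le\beta+2\ve\le3$. Since $N\ge10$, we have $\Lambda\le N^{11}$, and the initial potential satisfies $\Psi_0\le y(F)+(3\Lambda+1)L\le N^{13}$.

A \emph{step} adds a facility to $S$ (possibly one already there), increments $t$, and may decrease $y$. We show that in each of the following two cases, some step does not increase $\Psi$.

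\medskip\noindent\emph{Case 1: $G_a(x)\ge\tau$ for some $a$ and $x$.}
Add $x$ to $S$ and leave $y$ unchanged. No $\Phi_{a'}$ increases, and $\Lambda\Phi_a$ drops by at least $\Lambda\tau\ge1$.

\medskip\noindent\emph{Case 2: all $G_a(x)<\tau$, and $y(F)\ge1$.}
Following~\cite{BGH26}, each facility $i$ selects the unit of $y$-mass nearest to it. That is, we scan the facilities $x$ in order of distance from $i$, and take $\theta_{xi}\in[0,1]$ as large as possible until $\sum_xy_x\theta_{xi}=1$. We claim that
\begin{equation}\label{eq:kernel}
\sum_{x\text{ not reaching }b}y_x\theta_{xi}\le\delta_b\qquad\text{for all }b\text{ and all }i\in F_b .
\end{equation}
Indeed, a facility that does not reach $b$ is farther than $2r_b$ from $i$, whereas all of $F_b$ is within $2r_b$ of $i$. So if the sum is positive, all the mass in $F_b$ was selected earlier, and the sum is at most $1-m_b$.

Let $\rho_b(x)=\sum_{i\in F_b}y_i\theta_{xi}$ if $x$ does not reach $b$, and let $\rho_b(x)=0$ otherwise. By \eqref{eq:kernel}, $\sum_xy_x\rho_b(x)\le m_b\delta_b$. Define
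\[
H_a(x)=\sum_{b:\,\delta_b>0}w_{b,a}\psi'(\delta_b)\rho_b(x),\qquad
u_x=\max\Bigl\{1,\ \frac1\tau\sum_aH_a(x)\Bigr\}.
\]
Since $\delta\psi'(\delta)=(1-\kappa)\psi(\delta)$, we have
\begin{equation}\label{eq:loss}
\sum_xy_xH_a(x)\le(1-\kappa)\Gamma_a .
\end{equation}

For $x$ with $y_x>0$, \emph{step $x$} adds $x$ to $S$ and multiplies each $y_i$ by $1-\theta_{xi}/u_x$. A demand with $\delta_b=0$ is either reached or loses no mass. By concavity of $\psi$, the change in $\Phi_a$ is at most $p-g$, where $p=H_a(x)/u_x$ and $g=G_a(x)$. Both $p$ and $g$ lie in $[0,\tau]$. We now sum the changes in $\Psi$ over these steps, giving step $x$ the weight $y_xu_x$.
\begin{itemize}
\item For the term $t+y(F)$, the weighted sum is
\[
\sum_xy_xu_x-\sum_iy_i\sum_xy_x\theta_{xi}=\sum_xy_x(u_x-1)\le\frac1\tau\sum_a\Gamma_a .
\]
\item For the term $\Lambda\Phi_a$, inequality \eqref{eq:loss} and $u_x\ge1$ bound the weighted sum by $-\Lambda\kappa\Gamma_a=-\Gamma_a/\tau$. Together, these terms cancel the previous bound.
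\item The $a$-th exponential term has relative change at most
\[
e^{\lambda(p-g)}-1\le\lambda(p-g)+\lambda^2\tau(p+g)=\lambda\bigl((1+\tfrac\kappa2)p-(1-\tfrac\kappa2)g\bigr).
\]
By \eqref{eq:loss}, its weighted sum is at most $\lambda\Gamma_a\bigl((1+\frac\kappa2)(1-\kappa)-(1-\frac\kappa2)\bigr)\le0$.
\end{itemize}
So some step does not increase $\Psi$, and we find it by trying every $x$.

\medskip
Since $t\le\Psi\le\Psi_0$, after at most $\Psi_0$ steps neither case applies. At that point $y(F)<1$ and $\Gamma_a\le\tau$. Also $\Phi_a\le\beta+3\ve$, because $\Psi\le e^{\lambda\ve}$.

If some active demand has $m_b>1/2$, take one of least radius and add to $S$ a facility that hits it. Any two such demands share a facility, so the new center reaches all of them. Every demand that remains active has $\delta_b\ge1/2$, and hence $1=\delta_b+m_b\le\psi(\delta_b)+2m_b\psi(\delta_b)$. Thus
\[
\far(S)_a\le\Phi_a+2\Gamma_a\le\beta+4\ve,\qquad |S|\le\Psi_0+1 .
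\]

We have described the algorithm in exact arithmetic. It suffices to round $y$ up to $\mathrm{poly}(N)$ bits after each step, and to compute with the same precision. This changes $\Psi$ by less than $N^{-20}$ per step, and so by less than $1$ overall, which the definition of $c$ allows for.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exact}]
If $k\le2c+1$ or $k\ge|F|$, use exhaustive search. Otherwise we may assume $|O|=k$. We describe a procedure that makes guesses about $O$. The algorithm tries all guesses and checks each output.

Let $\eta=\ve/(2c)$. The \emph{size} of a set of demands is the sum of all coordinates of their weights. For a facility $i$, let $r(i)$ be the least $r$ such that the demands of radius at most $r$ hit by $i$ have size greater than $\eta$. Put $r(i)=\infty$ if there is no such $r$. The \emph{region} of $i$ is $R(i)=\{x\in F:d(x,i)\le2r(i)\}$. These quantities always refer to the current set of demands. For any facility $o$, the following hold.
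\begin{enumerate}
\item[(R1)] The demands hit by $o$ with radius less than $r(o)$ have size at most $\eta$.
\item[(R2)] A demand hit by $o$ with radius at least $r(o)$ is reached by every member of $R(o)$.
\item[(R3)] A demand $b$ hit by $o$ with radius at most $r(o)$ has $F_b\subseteq R(o)$.
\end{enumerate}

\noindent\emph{Merging.}
Suppose distinct $o,o'\in O$ have a common facility $x\in R(o)\cap R(o')$. Guess $x$, open it, and delete the demands it reaches. Remove $o$ and $o'$ from $O$. By (R1) and (R2), each coordinate of $\miss(O)$ grows by at most $2\eta$. We repeat this as long as possible, but at most $c$ times, so $\miss(O)\le(1+\ve)\one$ throughout.

If we perform $c$ merges, then \eqref{eq:lp} has a solution with $\beta=1+\ve$ and $y(F)\le k-2c$. Lemma~\ref{lem:round} opens at most $k-c$ further centers, and we are done.

Otherwise the regions of $O$ are pairwise disjoint. Since $|O|\ge2$, all radii $r(o)$ with $o\in O$ are finite. It now suffices to open $|O|$ further centers.

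\medskip\noindent\emph{Locating the centers.}
We construct sets $P_o$ with $o\in P_o\subseteq R(o)$, one for each $o\in O$. Call $o$ \emph{found} once $P_o$ has been constructed. We keep a pool of demands, initially all of them, with two invariants.
\begin{itemize}
\item The pool contains no demand hit by a found center.
\item For each center $o$ not yet found, the pool contains all demands of radius at most $r(o)$ hit by $o$.
\end{itemize}

In each round, choose a pair $(i,r)$ with $r$ least such that the set $Q$ of pool demands of radius at most $r$ hit by $i$ has size greater than $\eta$. If no such pair exists, the second invariant shows that all centers have been found, and we stop.

Suppose some $o\in O$ hits a demand $b\in Q$. Then $o$ has not been found, so $r\le r(o)$, and (R3) gives $i\in F_b\subseteq R(o)$. Since the regions are disjoint, at most one center $o\in O$ hits demands of $Q$. There are two kinds of rounds.
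\begin{itemize}
\item The round is \emph{ordinary} if the demands missed by $O$ make up less than half the size of $Q$. Let $P_o$ consist of the facilities that hit at least half of $Q$, measured by size. Then $o\in P_o$. Every member of $P_o$ hits a demand of $Q$ that $o$ also hits, so $P_o\subseteq R(o)$. Remove from the pool every demand hit by a member of $P_o$.
\item Otherwise the round is \emph{exceptional}. Remove $Q$ from the pool. If some $o\in O$ hits a demand of $Q$, guess $o$, put $P_o=\{o\}$, and also remove the demands hit by $o$.
\end{itemize}
By (R3) and disjointness, both invariants are preserved.

Every round removes a demand, so there are at most $N$ rounds. An exceptional round removes missed demands of size more than $\eta/2$, and the missed demands have total size at most $2L$. So there are at most $4L/\eta$ exceptional rounds. Ordinary rounds need no knowledge of $O$. Guessing which rounds are exceptional, and their centers, therefore takes $N^{O(L/\eta)}$ trials.

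\medskip\noindent\emph{Choosing the centers.}
We open one facility from each $P_o$. Call a demand \emph{safe} if, for some $o$, every member of $P_o$ reaches it. Safe demands are reached whatever we choose. Let $\omega$ be the total weight vector of the unsafe demands.

For $x\in P_o$, let $\pi(x)$ be the total weight vector of the unsafe demands that are hit by $x$ and by no member of any other set $P_{o'}$. By (R2), an unsafe demand hit by $o\in O$ has radius less than $r(o)$. By (R3), it is counted in $\pi(o)$. Together with (R1), this gives
\[
\|\pi(o)\|_1\le\eta\quad\text{for all }o\in O,\qquad\qquad\sum_{o\in O}\pi(o)\ge\omega-(1+\ve)\one .
\]
Hence the following LP, with a variable $v_x$ for each $x\in\bigcup_oP_o$ having $\|\pi(x)\|_1\le\eta$, is feasible:
\[
v\ge0,\qquad v(P_o)=1\ \ \text{for all }o,\qquad\sum_xv_x\pi(x)\ge\omega-(1+\ve)\one .
\]
A basic solution has at most $|O|+L$ positive variables, so it is fractional on at most $L$ of the sets $P_o$. Open one facility of its support in each set. This loses at most $L\eta\le\ve$ in each coordinate. Facilities from different sets are credited with disjoint sets of demands, so $\far(S)\le(1+2\ve)\one$.

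The total number of guesses is $N^{O(c)}\cdot N^{O(L/\eta)}=N^{O(Lc/\ve)}$.
\end{proof}

\end{document}
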